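\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cg}{\mathscr{C}^{\alpha}_g}

\title{Large deviations for diffusions with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

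\begin{document}
\maketitle

\begin{abstract}
We prove the Dawson--G\"artner large deviation principle for mean-field particle systems conditionally on a common noise. All coefficients, including that of the common noise, may depend on the position and on the empirical measure. The principle holds whenever the common noise is a geometric rough path, of any H\"older exponent, and its rate function is given in terms of a nonlinear rough Fokker--Planck equation. When the interaction is in the drift we also obtain a weak large deviation principle without conditioning.

\bigskip

MSC Classification Numbers: 60F10, 60H10, 60K35, 60L20.
\end{abstract}

\tableofcontents

\section{Introduction}

A large system of weakly interacting diffusions can be described at two levels of precision. The law of large numbers says which evolution the empirical measure follows, and the large deviation principle says how unlikely every other evolution is. For particles with independent noises the second description goes back to Dawson and G\"artner \cite{DG}. Here we establish it for particles which also share a source of noise,
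\begin{equation}\label{particles}
dX^i_t=b(X^i_t,\mu^N_t)dt+\sigma(X^i_t,\mu^N_t)dW^i_t+\beta(X^i_t,\mu^N_t)\circ dB_t,
\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
The Brownian motions $B,W^1,\dots,W^N$ and the initial positions are independent, and each $X^i_0$ has law $\pi$.\footnote{An It\^o integral against $B$ is covered as well, since the correction term can be included in $b$.}

The limit of $\mu^N$ is a function of $B$. We ask for the conditional probability, given $B$, that $\mu^N$ is close to some other path $\mu$. This is the relevant question in filtering, for instance, where the common noise is the recorded observation. The formula of \cite{DG} suggests that the cost of $\mu$ is the least energy of a vector field $v$ for which
\begin{equation}\label{SPDE}
d\mu_t=L_{\mu_t}^*\mu_t\,dt-\Div(v_t\mu_t)dt-\Div(\beta(\cdot,\mu_t)\mu_t)\circ dB_t,
\end{equation}
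where $L_\mu\phi=b(\cdot,\mu)\cdot\nabla\phi+\frac12\Tr(\sigma\sigma^T(\cdot,\mu)\nabla^2\phi)$.

It\^o calculus does not give a meaning to this guess. We have conditioned on the whole path of $B$, so the cheapest $v$, and with it $\mu$, depends on the future of $B$. Already for $b=0$, $\sigma=\mathrm{Id}$ and $\beta=\beta(x)$, the natural way to change $\mu_T(f)$ is the drift $v_t(x)=\nabla\log E[e^{\lambda f(X_T)}\mid X_t=x,B]$. In addition, a rate function has to be defined at all $\mu$ outside one null set.

We resolve this with the idea of Coghi and Nilssen \cite{CN}. They fix the path of the common noise, regard it as a rough path $\bZ$, and study the nonlinear Fokker--Planck equation together with the linear diffusion obtained by freezing the flow of measures. In our setting these two equations are
\begin{align}
\partial_t\mu&=L_{\mu}^*\mu-\Div(v\mu)-\Div(\beta(\cdot,\mu)\mu)\dot\bZ,\label{RFP}\\
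dX_t&=b(X_t,\mu_t)dt+\sigma(X_t,\mu_t)dW_t+\beta(X_t,\mu_t)d\bZ_t,\qquad \cL(X_0)=\pi.\label{frozen}
\end{align}
Call $\mu$ \emph{admissible} if it solves \eqref{RFP} for some $v\in L^2(\mu_t(dx)dt)$. For such $\mu$ we give a meaning to \eqref{frozen}, and we denote the law of its solution by $P^\mu_\bZ$. Our main result reads as follows, $H$ being the relative entropy.

\begin{theorem*}[see Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $b,\sigma$ be bounded and Lipschitz, let $\sigma^{-1}$ be bounded and let $\beta$ be smooth, as in Assumptions \ref{asm}. Replace $B$ in \eqref{particles} by any geometric rough path $\bZ$. Then $Q^N=\frac1N\sum_i\delta_{X^i}$ satisfies the large deviation principle with speed $N$ and good rate function
$$
I_\bZ(Q)=\begin{cases}H(Q\,|\,P^\mu_\bZ)&\text{if the flow $\mu$ of time marginals of $Q$ is admissible},\\ \infty&\text{otherwise}.\end{cases}
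$$
The flows $\mu^N$ satisfy the large deviation principle with good rate function
\begin{equation}\label{J}
J_\bZ(\mu)=H(\mu_0|\pi)+\inf\Big\{\frac12\int_0^T\!\!\int|\sigma(x,\mu_t)^{-1}v_t(x)|^2\mu_t(dx)dt\;:\;(\mu,v)\text{ solves \eqref{RFP}}\Big\}.
\end{equation}
For the system \eqref{particles}, the conditional laws given $B$ almost surely satisfy both principles, with $\bZ$ the Stratonovich lift of $B$.
\end{theorem*}

The proof has to deal with two difficulties. The first is that $\beta$ depends on $\mu^N$, so no change of variables in $\R^d$ determined by $\bZ$ alone removes the rough term. We use instead the flow which the rough term generates on $\R^d\times\cP(\R^d)$. In these coordinates the particles solve an It\^o system in which each of them is driven by all of $W^1,\dots,W^N$. The cross terms vanish in the law of large numbers, but they contribute to the rate function.

The second difficulty is the lower bound. The usual argument needs uniqueness for the McKean--Vlasov equation in which $dW$ is replaced by $dW+u\,dt$. Finite cost only gives $E\int|u|^2dt<\infty$, whereas Gronwall's lemma asks for exponential moments, and uniqueness can indeed fail (Proposition \ref{prop:example}). We therefore prescribe the \emph{total drift} of each particle in the new coordinates. The resulting system is stable, and we recover its controls afterwards by inverting the $Nd\times Nd$ diffusion matrix.

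\subsubsection*{Existing literature}

Without common noise, the theorem of \cite{DG} was extended to measure-dependent and degenerate $\sigma$ by Budhiraja, Dupuis and Fischer \cite{BDF}, who assume uniqueness for the controlled equation. The expression of the rate as a relative entropy is studied by Fischer \cite{Fischer}, and a principle in rough path topology is proved in \cite{DFMS}. Our upper bound follows the weak convergence method of \cite{BDF}, in the entropy formulation of \cite{Mariani}.

With common noise, the mean-field limit and the Gaussian fluctuations are treated in \cite{KX99,KX04,CF}. The work closest to ours is by Delarue, Lacker and Ramanan \cite{DLR}. They prove a weak large deviation principle for the unconditional laws when $\sigma$ and $\beta$ are constant, in which case $B$ is removed by a translation. The pathwise theory of \cite{CDFM} also requires additive noise. Budhiraja and Conroy \cite{BC} allow a multiplicative common noise whose intensity vanishes as $N\to\infty$.

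Rough mean-field equations were introduced in \cite{CL} and developed in \cite{BCD}. After \cite{CN}, equations with rough common noise were solved for nonlinear dependence on the measure in \cite{FHL,BFS}; see \cite{FLZ} for their randomisation and \cite{FGHT} for games. Removing a noise by composing with its flow is the method of Doss, Sussmann and Kunita \cite{Kunita}. We use it in the rough form of \cite{CDFO}.

\subsubsection*{Main contributions}

To the best of our knowledge this is the first large deviation principle for \eqref{particles} with a common noise which is neither additive nor vanishing. It requires no probabilistic structure of that noise, and covers for example fractional Brownian motion with Hurst index above $\frac14$. It is also stable: $I_\bZ$ is the $\Gamma$-limit of the classical rate functions along every smooth approximation of $\bZ$.

Theorem \ref{thm:annealed} gives the unconditional weak principle, known from \cite{DLR} for constant coefficients, for $\sigma=\sigma(x)$ and $\beta=\beta(x)$. We do not obtain the unconditional principle when these two coefficients depend on the measure. Finally, we show that the main theorem is false without the assumption on $\sigma^{-1}$.

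\subsubsection*{Structure of the paper}

Section \ref{sec:not} collects notation and known facts. In Section \ref{sec:flow} we construct the flow on measures and transform the particle system. Section \ref{sec:PDE} gives a meaning to \eqref{RFP} and \eqref{frozen}, and Section \ref{sec:MKV} relates them to a control problem. The large deviation principles are proved in Section \ref{sec:LDP}. The appendix contains the degenerate example.

\section{Notations and preliminary results}\label{sec:not}

\subsection{Rough paths}

Fix $T>0$ and $\alpha\in(0,\frac12]$, and let $q=\lfloor1/\alpha\rfloor$. For a Lipschitz path $Z:[0,T]\to\R^m$ and a word $I=(i_1,\dots,i_k)$ put
$$
Z^I_{st}=\int_{s<r_1<\dots<r_k<t}dZ^{i_1}_{r_1}\cdots dZ^{i_k}_{r_k},\qquad \bZ=(Z^I)_{1\le|I|\le q}.
$$
The space $\Cg$ of geometric rough paths is the completion of these lifts for the metric
$$
\varrho(\bZ,\tilde\bZ)=\max_{1\le|I|\le q}\sup_{s<t}\frac{|Z^I_{st}-\tilde Z^I_{st}|}{|t-s|^{\alpha|I|}}.
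$$
We use two facts from \cite[Chapters 7 and 13]{FV}. For each $s<t$ there is a Lipschitz path of length at most $C\max_I|Z^I_{st}|^{1/|I|}$ whose iterated integrals up to order $q$ are $\bZ_{st}$. For $\alpha\in(\frac13,\frac12)$, the Stratonovich lift $\bB$ of a Brownian motion is the limit in $\Cg$ of its dyadic piecewise linear approximations, and its law has full support.

\subsection{Relative entropy}

On the probability measures over a Polish metric space we use the metric
$$
\dd(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:|f|\le1,\ \mathrm{Lip}(f)\le1\},
$$
which induces the weak topology. We write $\cX=C([0,T];\R^d)$. The next lemma is F\"ollmer's description of entropy as energy, see \cite{Follmer,Leonard,Fischer}.

\begin{lemma}\label{lem:Follmer}
Let $P$ be the law of the solution in $\R^n$ of $dY=A_t(Y)dt+\Sigma_t(Y)dW$ with initial law $P_0$. Assume that $\Sigma$ is Lipschitz in space uniformly in time, that $\Sigma$ and $\Sigma^{-1}$ are bounded, and that $\|A_t\|_\infty+\mathrm{Lip}(A_t)\in L^2(0,T)$. Then, for every law $\tilde P$ on path space,
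$$
H(\tilde P|P)=\min\Big\{H(\cL(Y_0)|P_0)+\frac12E\int_0^T|u_t|^2dt\Big\}.
$$
The minimum is over all filtered probability spaces, Brownian motions $W$, progressive $u$ and solutions of $dY=A_t(Y)dt+\Sigma_t(Y)(dW+u\,dt)$ with law $\tilde P$, and $\min\emptyset=\infty$.
\end{lemma}

We need three standard inequalities. For every event $D$,
\begin{equation}\label{ent1}
\tilde P(D)\log\frac1{P(D)}\le H(\tilde P|P)+\log2.
\end{equation}
If the empirical measure of a random vector with law $\pi^N\in\cP((\R^d)^N)$ converges in law to a random measure $\lambda$, then
\begin{equation}\label{ent2}
E\,H(\lambda|\pi)\le\liminf_N\tfrac1NH(\pi^N|\pi^{\otimes N}).
\end{equation}
Indeed, for bounded continuous $F\le H(\cdot|\pi)$, the Donsker--Varadhan inequality, Sanov's theorem and Varadhan's lemma bound $EF(\lambda)$ by the right hand side, and $H(\cdot|\pi)$ is an increasing limit of such $F$. Finally, for a closed convex set $\cB\subset\cP(\cX)$ and every $N$,
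\begin{equation}\label{ent3}
P^{\otimes N}(Q^N\in\cB)\le\exp\big(-N\inf_{\cB}H(\cdot|P)\big).
\end{equation}
This is due to Csisz\'ar \cite{Csiszar}. It follows from Sanov's theorem, since convexity gives $P^{\otimes N}(Q^N\in\cB)^k\le P^{\otimes kN}(Q^{kN}\in\cB)$.

\subsection{Functions of measures}

Let $\mathcal M$ be the set of finitely supported signed measures on $\R^d$ with total variation less than $2$. We equip the convex set $U_n=\R^k\times(\R^d)^n\times\{w\in\R^n:|w|_1<2\}$ with the norm $\max(|x|,|y_1|,\dots,|y_n|,|w|_1)$. For a map $g$ from $U_n$ to a normed space we put $\|g\|_r=\sum_{j=0}^r\|D^jg\|_\infty$, using the norms of multilinear maps.

\begin{definition}
A function $f$ on $\R^k\times\mathcal M$, $k\ge0$, is \emph{regular} if the functions $f^{[n]}(x,y,w)=f(x,\sum_jw_j\delta_{y_j})$ are smooth on $U_n$ and $\|f\|_r:=\sup_n\|f^{[n]}\|_r<\infty$ for every $r$.
\end{definition}

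Examples are $\int g(x,y)\mu(dy)$ and $F(x,\int g(x,y)\mu(dy))$, with $F$ and the vector-valued $g$ of class $C_b^\infty$.

For regular $f$ let $\delta f(x,\mu,y)=\partial_\epsilon f(x,\mu+\epsilon\delta_y)|_{\epsilon=0}$ and $\partial f=\nabla_y\delta f$. These are partial derivatives of $f^{[n+1]}$, so they are again regular. For finitely supported probability measures, differentiating in the weights gives
\begin{equation}\label{FTC}
f(x,\mu')-f(x,\mu)=\int_0^1\!\!\int\delta f(x,(1-\lambda)\mu+\lambda\mu',y)\,(\mu'-\mu)(dy)\,d\lambda.
\end{equation}
Hence $f$ and all its iterated derivatives are bounded and Lipschitz for $\dd$. We extend them to $\cP(\R^d)$ by continuity, and \eqref{FTC} persists. By dominated convergence it implies, for random variables $\xi$ and $h$ with $h$ integrable,
\begin{equation}\label{Lions}
\partial_\epsilon f(x,\cL(\xi+\epsilon h))|_{\epsilon=0}=E[\partial f(x,\cL(\xi),\xi)h].
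\end{equation}
In particular $\nabla_{y_j}f^{[n]}=w_j\partial f(x,\mu,y_j)$ when $w$ is a probability vector, as in \cite{CDLL}.

The following is in force everywhere except in the appendix.

\begin{assumption}\label{asm}
Let $\pi\in\cP(\R^d)$.
\begin{enumerate}
\item[(i)] The maps $b:\R^d\times\cP(\R^d)\to\R^d$ and $\sigma:\R^d\times\cP(\R^d)\to\R^{d\times d}$ are bounded and Lipschitz, and $\sigma^{-1}$ exists and is bounded.
\item[(ii)] The $\R^d$-valued columns $\beta_1,\dots,\beta_m$ of $\beta$ are regular.
\end{enumerate}
\end{assumption}

\section{Non linear flows}\label{sec:flow}

In this section we solve the equation with $b=\sigma=0$ and use its solution as a change of variables. Let $Z$ be Lipschitz, $x\in\R^d$ and $\mu=\sum_jw_j\delta_{y_j}\in\mathcal M$. Starting from $(x,y)$ at time $s$, solve forward and backward in time
\begin{equation}\label{ODE}
\dot x_t=\beta(x_t,\mu_t)\dot Z_t,\qquad\dot y_{j,t}=\beta(y_{j,t},\mu_t)\dot Z_t,\qquad\mu_t=\sum_jw_j\delta_{y_{j,t}}.
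\end{equation}
Put $\psi_{st}(x,\mu)=x_t$ and $\Psi_{st}\mu=\mu_t$. By uniqueness, these do not depend on the representation of $\mu$, the measure $\Psi_{st}\mu$ is the image of $\mu$ under $\psi_{st}(\cdot,\mu)$, and
\begin{equation}\label{flow}
\psi_{ut}(\psi_{su}(x,\mu),\Psi_{su}\mu)=\psi_{st}(x,\mu),\qquad s,u,t\in[0,T].
\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{prop:flow}
The function $\psi_{st}-x$ is regular. For every $r$ and $R$ there is $C$ such that, if $\varrho(\bZ,0)\le R$,
\begin{equation}\label{holder}
\|\psi_{st}-\psi_{s't'}\|_r\le C(|s-s'|^\alpha+|t-t'|^\alpha).
\end{equation}
If $F$ is a regular function of $\mu$, so is $F\circ\Psi_{st}$, and it satisfies the same estimate with $C$ depending also on $F$. On $\{\varrho(\bZ,0)\le R\}$ the map $\bZ\mapsto\psi$ is uniformly continuous for $\sup_{s,t}\|\cdot\|_r$. Consequently $\psi$ and $\Psi$ extend, with all these properties and \eqref{flow}, to every $\bZ\in\Cg$.
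\end{proposition}

\begin{proof}
We use Davie's argument \cite{Davie} in the form of \cite[Chapter 10]{FV}, checking that the number $n$ of atoms does not enter. Equation \eqref{ODE}, together with $\dot w=0$, is an equation on $U_n$ with vector fields
$$
V_k(x,y,w)=(\beta_k(x,\mu),\beta_k(y_1,\mu),\dots,\beta_k(y_n,\mu),0).
$$
By the choice of norm, $\|V_k\|_r$ is bounded independently of $n$. Let $\Phi_{st}$ be the flow. For maps $\varphi,\varphi':U_n\to U_n$ in a bounded $\|\cdot\|_r$-neighbourhood of the identity, the chain rule gives
\begin{equation}\label{comp}
\|g\circ\varphi\|_r\le(1+C\|\varphi-\id\|_r)\|g\|_r,\qquad
\|g\circ\varphi-g\circ\varphi'\|_r\le C\|g\|_{r+1}\|\varphi-\varphi'\|_r.
\end{equation}

For $s\le t$ let $e_{st}=\id+\sum_{1\le|I|\le q}Z^I_{st}V_{i_1}\cdots V_{i_{|I|}}\id$, and put $\theta=(q+1)\alpha>1$. By Taylor's formula and Gronwall's lemma, the flow along a path of length $\ell\le1$ differs from the corresponding Euler map by at most $C\ell^{q+1}$ in $\|\cdot\|_r$. Apply this to paths of length at most $C|t-s|^\alpha$ with iterated integrals $\bZ_{su}$ and $\bZ_{ut}$, and to their concatenation, whose iterated integrals are $\bZ_{st}$ by Chen's relation. With \eqref{comp} we get, for $s\le u\le t$ and $t-s$ small,
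$$
\|e_{ut}\circ e_{su}-e_{st}\|_r\le C|t-s|^\theta.
$$
Let $D(h)=\sup_{0\le t-s\le h}\|\Phi_{st}-e_{st}\|_r$. With $u$ the midpoint of $[s,t]$, write
\begin{align*}
\Phi_{st}-e_{st}={}&(\Phi_{ut}-e_{ut})\circ\Phi_{su}+(\Phi_{su}-e_{su})\\
&+\big[(e_{ut}-\id)\circ\Phi_{su}-(e_{ut}-\id)\circ e_{su}\big]+(e_{ut}\circ e_{su}-e_{st}).
\end{align*}
If $h$ is small and $D(h)\le h^\alpha$, this gives $D(2h)\le(2+C_1h^\alpha)D(h)+C_1h^\theta$. Put $K=2C_1/(2^\theta-2)$ and take $h_0$ so small that also $Kh_0^\theta\le h_0^\alpha$ and $C_1h_0^\alpha\le(2^\theta-2)/2$. For $h\le h_0$ the bound $D(h)\le Kh^\theta$ then passes from $h$ to $2h$. It holds for all sufficiently small $h$, because $Z$ is Lipschitz and so $D(h)=O(h^{q+1})$. Hence
\begin{equation}\label{euler}
\|\Phi_{st}-e_{st}\|_r\le K|t-s|^\theta,\qquad0\le t-s\le h_0,
\end{equation}
where $K$ and $h_0$ depend neither on $n$ nor on the Lipschitz constant of $Z$.

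Composing at most $T/h_0+1$ such maps gives $\|\Phi_{st}-\id\|_r\le C|t-s|^\alpha$, and reversing time gives the same for $t<s$. The flow property and \eqref{comp} yield \eqref{holder} and the claim on $F\circ\Psi_{st}$.

To compare two drivers, split $[s,t]$ into intervals of length at most $h\le h_0$ and exchange the drivers on one interval at a time. By \eqref{comp} and \eqref{euler},
$$
\|\Phi_{st}-\tilde\Phi_{st}\|_r\le C\big(h^{\theta-1}+h^{-1}\varrho(\bZ,\tilde\bZ)\big).
$$
Since $h$ is arbitrary, uniform continuity follows.
\end{proof}

\subsection{The particle system}

Let $\bZ\in\Cg$ and write $\psi_t=\psi_{0t}$, $\chi_t=\psi_{t0}$. For $x\in(\R^d)^N$ with empirical measure $\mu^x$ put $\chi^N_t(x)=(\chi_t(x^i,\mu^x))_{i\le N}$, and define $\psi^N_t$ in the same way. By \eqref{flow} these are mutually inverse diffeomorphisms. With $x=\psi^N_t(y)$ set
$$
\Sigma^N_t(y)=D\chi^N_t(x)\,\mathrm{diag}(\sigma(x^i,\mu^x)),\qquad A^N_t(y)=(L^N\chi^N_t)(x),
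$$
where $L^N$ is the generator of \eqref{particles} with $\beta=0$. These coefficients are bounded and Lipschitz.

\begin{definition}
The particle system driven by $\bZ$ is $X_t=\psi^N_t(Y_t)$, where
\begin{equation}\label{Ysystem}
dY_t=A^N_t(Y_t)dt+\Sigma^N_t(Y_t)dW_t,\qquad\cL(Y_0)=\pi^{\otimes N}.
\end{equation}
We denote the law of $X$ on $\cX^N$ by $P^N_\bZ$.
\end{definition}

This is the notion of solution of \cite{CDFO}, and the next lemma is in essence contained there.

\begin{lemma}\label{lem:random}
The map $\bZ\mapsto P^N_\bZ$ is continuous. For Lipschitz $Z$ it gives the law of \eqref{particles} with $\dot Z_tdt$ in place of $\circ\,dB_t$. For $\alpha\in(\frac13,\frac12)$, $P^N_\bB$ is a version of the conditional law of the solution of \eqref{particles} given $B$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:flow} the coefficients of \eqref{Ysystem} depend continuously on $\bZ$ in the uniform norm, with locally bounded Lipschitz constants. This gives the first claim. The second is It\^o's formula for $\chi^N_t(X_t)$, since $\chi^N_t$ is constant along solutions of \eqref{ODE}.

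For $\bZ=\bB$, the Wong--Zakai theorem identifies $\psi^N_t$ with the stochastic flow of \eqref{particles} with $b=\sigma=0$. The coefficients of \eqref{Ysystem} are then adapted to $B$ and independent of $(Y_0,W)$, so $\psi^N_t(Y_t)$ has conditional law $P^N_\bB$. By the It\^o--Wentzell formula \cite{Kunita}, in which $B$ and $Y$ have no joint variation, this process solves \eqref{particles}. That equation has a unique solution.
\end{proof}

We now make the mean-field structure of \eqref{Ysystem} explicit. Given $(y,\nu,y')$, write $x=\psi_t(y,\nu)$, $x'=\psi_t(y',\nu)$, $\mu=\Psi_{0t}\nu$, and define
\begin{gather*}
A_t(y,\nu)=L_\mu[\chi_t(\cdot,\mu)](x)+\int L_\mu[\delta\chi_t(x,\mu,\cdot)]\,d\mu,\\
\begin{aligned}
S_t(y,\nu)&=\nabla\chi_t(x,\mu)\sigma(x,\mu),&\qquad G_t(y,\nu,y')&=\partial\chi_t(x,\mu,x')\sigma(x',\mu),\\
\hat S_t(y,\nu)&=\sigma(x,\mu)^{-1}\nabla\psi_t(y,\nu),&\hat G_t(y,\nu,y')&=\sigma(x,\mu)^{-1}\partial\psi_t(y,\nu,y').
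\end{aligned}
\end{gather*}

\begin{lemma}\label{lem:coeff}
These five functions are bounded, Lipschitz in $(y,\nu,y')$ and $\alpha$-H\"older in $t$, uniformly for $\bZ$ in bounded sets. They depend continuously on $\bZ$ in the uniform norm, and $\hat S=S^{-1}$. If $\nu$ is the empirical measure of $y\in(\R^d)^N$, then
\begin{align}
A^{N}_t(y)^i&=A_t(y^i,\nu)+O(1/N),\label{AN}\\
\Sigma^N_t(y)_{ij}&=1_{i=j}S_t(y^i,\nu)+\tfrac1NG_t(y^i,\nu,y^j),\label{SigmaN}\\
(\Sigma^N_t(y)^{-1})_{ij}&=1_{i=j}\hat S_t(y^i,\nu)+\tfrac1N\hat G_t(y^i,\nu,y^j),\label{inverse}
\end{align}
where the error is uniform in $t,y,i$ and in $\bZ$ on bounded sets.
\end{lemma}

\begin{proof}
Proposition \ref{prop:flow} and \eqref{FTC} give $\dd(\Psi_{0t}\nu,\Psi_{0s}\nu')\le C(\dd(\nu,\nu')+|t-s|^\alpha)$, and the regularity claims follow by composition. Differentiating $\chi_t(\psi_t(y,\nu),\mu)=y$ in $y$ gives $\hat S=S^{-1}$. By \eqref{Lions},
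\begin{align*}
\nabla_{x^j}[\chi_t(x^i,\mu^x)]&=1_{i=j}\nabla\chi_t(x^i,\mu^x)+\tfrac1N\partial\chi_t(x^i,\mu^x,x^j),\\
\nabla^2_{x^j}[\chi_t(x^i,\mu^x)]&=1_{i=j}\nabla^2\chi_t(x^i,\mu^x)+\tfrac1N\nabla_y^2\delta\chi_t(x^i,\mu^x,x^j)+O(1_{i=j}N^{-1}+N^{-2}).
\end{align*}
This proves \eqref{AN} and \eqref{SigmaN}. Since $(\Sigma^N_t)^{-1}=\mathrm{diag}(\sigma^{-1})D\psi^N_t$, the first computation applied to $\psi_t$ proves \eqref{inverse}.
\end{proof}

\section{Non local rough PDEs}\label{sec:PDE}

Let $\mu\in C([0,T];\cP(\R^d))$ and let $v\in L^2(\mu_t(dx)dt)$ be a vector field. We write
$$
g_r(\phi)=\mu_r(L_{\mu_r}\phi+v_r\cdot\nabla\phi),\qquad\text{so that}\qquad|g_r(\phi)|\le C(1+\mu_r(|v_r|))\|\phi\|_{C^2_b}.
$$

\begin{definition}\label{def:PDE}
The pair $(\mu,v)$ solves \eqref{RFP} if the remainder
$$
\mu^\natural_{st}(\phi):=\mu_t(\phi)-(\Psi_{st}\mu_s)(\phi)-\int_s^tg_r(\phi)dr
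$$
satisfies $\sum_k\|\mu^\natural_{t_kt_{k+1}}\|_{(C^3_b)^*}\to0$ as the mesh of the partition $\{t_k\}$ of $[0,T]$ tends to zero. We call $\mu$ \emph{admissible} if this holds for some $v$.
\end{definition}

\begin{remark}
For Lipschitz $Z$ this is the usual weak formulation. For $\alpha>\frac13$, estimate \eqref{euler} shows that, up to $O(|t-s|^{3\alpha}\|\phi\|_{C^3_b})$, the term $(\Psi_{st}\mu_s)(\phi)$ equals
$$
\mu_s(\phi)+\sum_k\mu_s(\beta_k\cdot\nabla\phi)Z^k_{st}+\sum_{k,l}\mu_s\big(\beta_k\cdot\nabla(\beta_l\cdot\nabla\phi)+\beta'_{kl}\cdot\nabla\phi\big)Z^{kl}_{st},
$$
where $\beta=\beta(\cdot,\mu_s)$ and $\beta'_{kl}=\int\partial\beta_l(\cdot,\mu_s,y)\beta_k(y,\mu_s)\mu_s(dy)$. For $v=0$ we thus recover the local expansion used in \cite{CN}.
\end{remark}

Put $\nu_t=\Psi_{t0}\mu_t$ and, with $x=\psi_t(y,\nu_t)$,
$$
K^v_t(y)=\int\partial\chi_t(x,\mu_t,x')v_t(x')\mu_t(dx'),\qquad\tilde v_t(y)=\nabla\chi_t(x,\mu_t)v_t(x).
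$$

\begin{proposition}\label{prop:conj}
The pair $(\mu,v)$ solves \eqref{RFP} if and only if $\nu$ is a weak solution of
\begin{equation}\label{FPnu}
\partial_t\nu=\tfrac12\Tr\nabla^2(SS^T\nu)-\Div\big((A+K^v+\tilde v)\nu\big),
\end{equation}
where $S=S_t(\cdot,\nu_t)$ and $A=A_t(\cdot,\nu_t)$.
\end{proposition}

\begin{proof}
For $\phi\in C_b^\infty$ define
$$
T_{rt}\phi(z)=\phi(\psi_{rt}(z,\mu_r))+\int\nabla\phi(\psi_{rt}(x,\mu_r))\cdot\delta\psi_{rt}(x,\mu_r,z)\,\mu_r(dx).
$$
By \eqref{holder} these operators are uniformly bounded on $C^2_b$, and $\|T_{rt}\phi-\phi\|_{C^2_b}\le C|t-r|^\alpha\|\phi\|_{C^3_b}$. For a regular function $F$ of the measure,
\begin{equation}\label{chain}
\delta(F\circ\Psi_{rt})(\mu_r,\cdot)=T_{rt}[\delta F(\Psi_{rt}\mu_r,\cdot)].
\end{equation}
To see this for finitely supported $\mu_r$, differentiate $F(\Psi_{rt}(\mu_r+\epsilon\delta_z))$ at $\epsilon=0$. The weight of the new atom gives the first term of $T_{rt}$, and by \eqref{Lions} the displacement of the old atoms gives the second. The general case follows by continuity.

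Expanding $g_r(T_{r0}\phi)$ shows that the weak form of \eqref{FPnu} is exactly
\begin{equation}\label{weaknu}
\nu_t(\phi)-\nu_s(\phi)=\int_s^tg_r(T_{r0}\phi)dr,\qquad\phi\in C_b^\infty.
\end{equation}

Suppose that $(\mu,v)$ solves \eqref{RFP}, and let $F_t(\mu)=(\Psi_{t0}\mu)(\phi)$. By \eqref{flow} and \eqref{FTC},
$$
\nu_t(\phi)-\nu_s(\phi)=F_t(\mu_t)-F_t(\Psi_{st}\mu_s)=\int_s^tg_r(\phi_{st})dr+\mu^\natural_{st}(\phi_{st}),
$$
where $\phi_{st}=\int_0^1\delta F_t((1-\lambda)\Psi_{st}\mu_s+\lambda\mu_t,\cdot)d\lambda$ is bounded in $C^3_b$. We have $\delta F_r(\mu_r,\cdot)=T_{r0}\phi$. Proposition \ref{prop:flow} and the continuity of $\mu$ therefore give $\sup_{r\in[s,t]}\|\phi_{st}-T_{r0}\phi\|_{C^2_b}\to0$ uniformly as $t-s\to0$. Summing over partitions proves \eqref{weaknu}.

Conversely, assume \eqref{weaknu}. The same summation, using \eqref{FTC} between $\nu_{t_k}$ and $\nu_{t_{k+1}}$, gives for regular $F$
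$$
F(\nu_t)-F(\nu_s)=\int_s^tg_r\big(T_{r0}[\delta F(\nu_r,\cdot)]\big)dr.
$$
Take $F(\nu)=(\Psi_{0t}\nu)(\phi)$. The left hand side is $\mu_t(\phi)-(\Psi_{st}\mu_s)(\phi)$. Since $F(\Psi_{r0}\mu)=(\Psi_{rt}\mu)(\phi)$, two applications of \eqref{chain} show that the integrand is $g_r(T_{rt}\phi)$. Thus
$$
|\mu^\natural_{st}(\phi)|=\Big|\int_s^tg_r(T_{rt}\phi-\phi)dr\Big|\le C\|\phi\|_{C^3_b}|t-s|^\alpha\int_s^t(1+\mu_r(|v_r|))dr.
$$
This extends to $\phi\in C^3_b$ by mollification and gives the condition of Definition \ref{def:PDE}.
\end{proof}

Since $\partial\chi_t$ is the gradient in $x'$ of a function in $C_b^\infty$, the field $K^v_t$ depends on $v$ only through $\Div(v_t\mu_t)$. By Definition \ref{def:PDE} this distribution is determined by $\mu$ for almost every $t$. So for admissible $\mu$ we may write $K^\mu=K^v$. The supremum and the Lipschitz constant of $K^\mu_t$ are at most $C\mu_t(|v_t|)$, which belongs to $L^2(0,T)$.

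\begin{definition}
For admissible $\mu$, the solution of \eqref{frozen} is $X_t=\psi_t(Y_t,\nu_t)$, where
\begin{equation}\label{frozenY}
dY_t=\big(A_t(Y_t,\nu_t)+K^\mu_t(Y_t)\big)dt+S_t(Y_t,\nu_t)dW_t,\qquad\cL(Y_0)=\pi.
\end{equation}
We denote the law of $X$ by $P^\mu_\bZ$.
\end{definition}

For Lipschitz $Z$ we have $\partial_t[\chi_t(x,\mu_t)]=-(\nabla\chi_t\,\beta)(x,\mu_t)\dot Z_t+g_t(\delta\chi_t(x,\mu_t,\cdot))$, and It\^o's formula shows that $X$ is the classical solution of \eqref{frozen}.

\section{The controlled McKean--Vlasov equation}\label{sec:MKV}

We now consider the equation
$$
dX_t=b(X_t,\cL(X_t))dt+\sigma(X_t,\cL(X_t))(dW_t+u_tdt)+\beta(X_t,\cL(X_t))d\bZ_t,
$$
which we again read in the coordinates of the flow.

\begin{definition}\label{def:controlled}
A \emph{controlled solution} consists of a Brownian motion $W$, a progressive process $u\in L^2(dt\otimes P)$ and a continuous adapted process $Y$ on some filtered probability space, such that
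\begin{equation}\label{controlled}
\begin{gathered}
dY_t=\big(A_t(Y_t,\nu_t)+K_t(Y_t)\big)dt+S_t(Y_t,\nu_t)(dW_t+u_tdt),\\
\nu_t=\cL(Y_t),\qquad K_t(y)=E[G_t(y,\nu_t,Y_t)u_t].
\end{gathered}
\end{equation}
Its \emph{state} is $X_t=\psi_t(Y_t,\nu_t)$ and its \emph{cost} is $H(\nu_0|\pi)+\frac12E\int_0^T|u_t|^2dt$. For $Q\in\cP(\cX)$, $I_\bZ(Q)$ is the infimum of the costs of controlled solutions with $\cL(X)=Q$.
\end{definition}

The field $K$ is the contribution of the off-diagonal terms in \eqref{SigmaN}. The next result shows that $I_\bZ$ is the function of the introduction.

\begin{proposition}\label{prop:rate}
Let $Q\in\cP(\cX)$ have time marginals $\mu$. Then $I_\bZ(Q)=H(Q|P^\mu_\bZ)$ if $\mu$ is admissible, and $I_\bZ(Q)=\infty$ otherwise. Moreover, for every $\mu\in C([0,T];\cP(\R^d))$, the function \eqref{J} satisfies
$$
J_\bZ(\mu)=\inf\{I_\bZ(Q):Q\text{ has time marginals }\mu\}.
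$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take a controlled solution with $\cL(X)=Q$, so that $\nu_t=\Psi_{t0}\mu_t$. Let $v_t(x)$ be a Borel version of $E[\sigma(X_t,\mu_t)u_t\mid X_t=x]$. Then $K=K^v$, and It\^o's formula gives \eqref{FPnu}. By Proposition \ref{prop:conj}, $(\mu,v)$ solves \eqref{RFP}, and by Jensen's inequality $J_\bZ(\mu)$ is at most the cost. Moreover $Y$ solves \eqref{frozenY} with $dW+u\,dt$ in place of $dW$ and initial law $\mu_0$. The map $y\mapsto(\psi_t(y_t,\nu_t))_t$ is a homeomorphism of $\cX$, so by Lemma \ref{lem:Follmer} $H(Q|P^\mu_\bZ)$ is also at most the cost.

\textbf{Step 2.} Suppose that $(\mu,v)$ solves \eqref{RFP} and $H(Q|P^\mu_\bZ)<\infty$, and put $\nu_t=\Psi_{t0}\mu_t$. Lemma \ref{lem:Follmer} gives $(Y,u,W)$ with cost $H(Q|P^\mu_\bZ)$ and state of law $Q$, which satisfies \eqref{controlled} with $K^v$ in place of $K$. Define $v'$ from $u$ as in Step 1, so that $K=K^{v'}$. We have to show that $K^{v'}=K^v$.

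By It\^o's formula, $\nu$ solves \eqref{FPnu} with the drift $A+K^v+\tilde v'$. By Proposition \ref{prop:conj} it also solves it with the drift $A+K^v+\tilde v$. Subtracting, we find for almost every $t$ and all $\phi\in C_c^\infty$
$$
\int\nabla[\phi\circ\chi_t(\cdot,\mu_t)]\cdot(v_t-v'_t)\,d\mu_t=0.
$$
Since $\chi_t(\cdot,\mu_t)$ is a diffeomorphism, $\Div((v_t-v_t')\mu_t)=0$. Hence $K^{v'}=K^v$, and $I_\bZ(Q)\le H(Q|P^\mu_\bZ)$.

\textbf{Step 3.} Let $(\mu,v)$ be any solution of \eqref{RFP}. The superposition principle \cite[Theorem 2.5]{Trevisan} states that a weakly continuous probability solution $\nu$ of a linear Fokker--Planck equation with coefficients in $L^1(\nu_t(dy)dt)$ is the flow of marginals of a solution of the martingale problem. Apply it to \eqref{FPnu}. As $S$ is invertible, we obtain a Brownian motion $W$ and a process $Y$ with marginals $\nu$ such that $dY=(A+K^v+\tilde v)dt+S\,dW$. With $X_t=\psi_t(Y_t,\nu_t)$ and $u_t=\sigma(X_t,\mu_t)^{-1}v_t(X_t)$ this is a controlled solution. Its state has marginals $\mu$, and its cost is the value which \eqref{J} assigns to $v$.
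\end{proof}

\section{Large deviations}\label{sec:LDP}

\subsection{The conditional principle}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asm} hold and let $\bZ^N\to\bZ$ in $\Cg$.
\begin{enumerate}
\item[(i)] For every closed $F$ and every open $O$ in $\cP(\cX)$,
\begin{align*}
\limsup_N\tfrac1N\log P^N_{\bZ^N}(Q^N\in F)&\le-\inf_FI_\bZ,\\
\liminf_N\tfrac1N\log P^N_{\bZ^N}(Q^N\in O)&\ge-\inf_OI_\bZ.
\end{align*}
\item[(ii)] The sublevel sets of $I_\bZ$ are compact, and $I_{\bZ^N}$ $\Gamma$-converges to $I_\bZ$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. In both, $N$ may run through any increasing sequence of integers, and $P^N=P^N_{\bZ^N}$. We pass freely between $X$ and $Y$. This does not change relative entropies. Also, by Proposition \ref{prop:flow}, if the empirical measures of the paths $Y^i$ converge to a law with marginals $\nu$, then $Q^N$ converges to its image under $y\mapsto(\psi_t(y_t,\nu_t))_t$. The functions $A^N,\Sigma^N$ are built from $\bZ^N$, and $\psi,A,S,G,\hat S,\hat G$ from $\bZ$.

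\begin{lemma}\label{lem:compact}
Let $\tilde P^N\in\cP(\cX^N)$ satisfy $\limsup_N\frac1NH(\tilde P^N|P^N)\le M<\infty$. Then, along a subsequence, $Q^N$ converges in law under $\tilde P^N$ to a random measure $Q$ such that $I_\bZ(Q)\le c$ almost surely, for a random variable $c$ with $Ec\le M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Follmer} we realise $\tilde P^N$ through $dY=A^Ndt+\Sigma^N(dW+u\,dt)$, with
\begin{equation}\label{energy}
\tfrac1NH(\cL(Y_0)|\pi^{\otimes N})+\tfrac12Ee^N=\tfrac1NH(\tilde P^N|P^N),\qquad e^N:=\frac1N\sum_i\int_0^T|u^i_t|^2dt.
\end{equation}
Let $U^i_t=\int_0^tu^i_rdr$, let $\Theta^N$ be the empirical measure of the triples $(Y^i,U^i,W^i)$ on $\cX^3$, and let $\nu^N_t$ be that of the points $Y^i_t$.

\textbf{Step 1: tightness.} Choose the index $i$ uniformly at random. By superadditivity and convexity of entropy, the law of $Y^i_0$ has bounded entropy with respect to $\pi$, so these laws are tight. By Lemma \ref{lem:coeff} and \eqref{energy}, the time derivatives of $U^i$ and of the finite variation part of $Y^i$ are bounded in $L^2(dt\otimes P)$. The martingale part of $Y^i$ has a uniformly Lipschitz bracket. Hence the mean measures $E\Theta^N$ are tight, and
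\begin{equation}\label{increments}
E\,\dd(\nu^N_t,\nu^N_s)^2\le\frac1N\sum_iE|Y^i_t-Y^i_s|^2\le C|t-s|.
\end{equation}
It follows that $(\Theta^N,e^N)$ is tight \cite[Proposition I.2.2]{Sznitman}. Passing to a subsequence and a Skorokhod representation, we may assume that it converges almost surely to $(\Theta,e)$. The expectations of functions of $\Theta^N$ below can still be computed on the original spaces.

Denote by $\omega=(y,U,w)$ the canonical process and by $\nu_t$ the law of $y_t$ under $\Theta$. The energy of a path is lower semicontinuous, so under $\Theta$ the path $U$ is absolutely continuous and $\Theta[\int_0^T|\dot U|^2dt]\le e$. Put $c=H(\nu_0|\pi)+\frac12e$. By \eqref{ent2}, Fatou's lemma and \eqref{energy}, $Ec\le M$. It remains to show that, for almost every $\Theta$, $(y,\dot U,w)$ is a controlled solution.

\textbf{Step 2: the Brownian motion.} Let $s<t$ and $\xi\in\R^d$, and let $f$ be a bounded continuous function of $\omega|_{[0,s]}$. The variable
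$$
\Theta^N\big[f\cdot\big(e^{\mathrm{i}\xi\cdot(w_t-w_s)}-e^{-|\xi|^2(t-s)/2}\big)\big]
$$
is an average of $N$ bounded orthogonal terms, so it tends to zero in $L^2$. Using countably many $(s,t,\xi,f)$ we conclude that, almost surely, $w$ is a Brownian motion under $\Theta$ in the canonical filtration.

\textbf{Step 3: the equation.} Fix $t$ and $n$, let $r_k=kt/n$, and write $\Delta_k$ for the increment over $[r_k,r_{k+1}]$. Define
\begin{align*}
R^n(\Theta,\omega)=y_t-y_0-\sum_{k<n}\Big(&A_{r_k}(y_{r_k},\nu_{r_k})\frac tn+S_{r_k}(y_{r_k},\nu_{r_k})\Delta_k(w+U)\\
&+\int G_{r_k}(y_{r_k},\nu_{r_k},y'_{r_k})\Delta_kU'\,\Theta(d\omega')\Big),
\end{align*}
and define $R^n(\Theta^N,\omega)$ in the same way with $\nu^N$. We claim that
\begin{equation}\label{defect}
\limsup_NE\,\Theta^N\big[|R^n(\Theta^N,\cdot)|\big]\le Cn^{-\alpha}.
\end{equation}
Insert \eqref{AN} and \eqref{SigmaN} in the equation for $Y^i$. The martingale $\frac1N\sum_j\int G\,dW^j$ has bracket $O(1/N)$. Replacing $\bZ^N$ by $\bZ$ changes the coefficients by $o(1)$ uniformly, and $Ee^N$ is bounded. These errors therefore vanish as $N\to\infty$. By Lemma \ref{lem:coeff} and \eqref{increments}, freezing the coefficients at the times $r_k$ changes them by at most $Cn^{-\alpha}$ in mean square, averaged over the indices. It\^o's isometry for the $dW$ integral and the Cauchy--Schwarz inequality for the others give \eqref{defect}.

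Almost surely $\Theta^N[\|U\|_\infty^2]\le Te^N$ is bounded in $N$, so $\Delta_kU'$ is uniformly integrable. Thus $R^n(\Theta^N,\omega^N)\to R^n(\Theta,\omega)$ whenever $\omega^N\to\omega$, and \eqref{defect} gives
$$
E\,\Theta[1\wedge|R^n(\Theta,\cdot)|]\le Cn^{-\alpha}.
$$
As $n\to\infty$, by Step 2, $R^n(\Theta,\cdot)$ converges in $\Theta$-probability to the difference of the two sides of \eqref{controlled} integrated over $[0,t]$. This difference therefore vanishes. Taking countably many $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:recovery}
Given a controlled solution with cost $c<\infty$ and $\cL(X)=Q$, there are $\tilde P^N\in\cP(\cX^N)$ such that $\limsup_N\frac1NH(\tilde P^N|P^N)\le c$ and $Q^N\to Q$ in $\tilde P^N$-probability.
\end{lemma}

\begin{proof}
Call the solution $(\bar Y,u,W)$, and put
$$
k_t=S_t(\bar Y_t,\nu_t)u_t+K_t(\bar Y_t),\qquad h_t=A_t(\bar Y_t,\nu_t)+k_t.
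$$
Thus $h\in L^2(dt\otimes P)$ is the total drift of $\bar Y$. Take independent copies $(\bar Y^i,u^i,k^i,h^i,W^i)_{i\ge1}$ on the product filtered space, and solve
\begin{equation}\label{stabilised}
dY^i_t=h^i_tdt+\sum_{j\le N}\Sigma^N_t(Y_t)_{ij}dW^j_t,\qquad Y^i_0=\bar Y^i_0,\qquad i\le N.
\end{equation}
The drift is given and the diffusion coefficient is Lipschitz, so there is a unique solution. The system is exchangeable. Let $\tilde P^N$ be the law of the corresponding $X$.

\textbf{Step 1: convergence.} The drift cancels in $Y^i-\bar Y^i$. Let $D_t=E\sup_{s\le t}|Y^1_s-\bar Y^1_s|^2$, and let $\nu^N_t$ and $\bar\nu^N_t$ be the empirical measures of the $Y^i_t$ and of the $\bar Y^i_t$. By \eqref{SigmaN} and Doob's inequality,
$$
D_t\le C\int_0^t\big(D_s+E\,\dd(\nu^N_s,\nu_s)^2\big)ds+o(1)
\le C\int_0^tD_sds+C\int_0^TE\,\dd(\bar\nu^N_s,\nu_s)^2ds+o(1).
$$
The law of large numbers and Gronwall's lemma give $D_T\to0$. Hence $Q^N\to Q$ in probability.

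\textbf{Step 2: inversion.} We claim that for almost every $t$,
\begin{equation}\label{inversion}
u_t=\hat S_t(\bar Y_t,\nu_t)k_t+E[\hat G_t(y,\nu_t,\bar Y_t)k_t]\big|_{y=\bar Y_t}.
\end{equation}
By \eqref{flow}, the maps $\xi\mapsto\chi_t(\xi,\cL(\xi))$ and $\eta\mapsto\psi_t(\eta,\cL(\eta))$ are mutually inverse. They are Lipschitz for the distance $E|\xi-\xi'|$. Let $\xi^\epsilon=X_t+\epsilon\sigma(X_t,\cL(X_t))u_t$, where $X$ is the state of the given solution. By \eqref{Lions}, the image of $\xi^\epsilon$ under the first map is $\bar Y_t+\epsilon k_t$ up to $o(\epsilon)$ in $L^1$. Applying the second map and differentiating at $\epsilon=0$ gives \eqref{inversion}.

\textbf{Step 3: the cost.} Equation \eqref{stabilised} reads $dY=A^Ndt+\Sigma^N(dW+u^Ndt)$ with $u^N=(\Sigma^N)^{-1}(h-A^N)$. By \eqref{AN} and Step 1, $h^j-A^N(Y)^j-k^j$ is bounded and tends to zero in measure. We now use \eqref{inverse}, and in its coefficients we replace $(\bZ^N,Y^1,\nu^N,Y^j)$ by $(\bZ,\bar Y^1,\nu,\bar Y^j)$. This gives
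$$
u^{N,1}_t=\hat S_t(\bar Y^1_t,\nu_t)k^1_t+\frac1N\sum_j\hat G_t(\bar Y^1_t,\nu_t,\bar Y^j_t)k^j_t+\epsilon^N_t.
$$
By Jensen's inequality and exchangeability,
$$
E\int_0^T|\epsilon^N_t|^2dt\le E\int_0^T\zeta^N_t\,(1+|k^1_t|^2+|k^2_t|^2)dt,
$$
where the $\zeta^N$ are uniformly bounded and tend to zero in $dt\otimes P$-measure. The right hand side vanishes in the limit by dominated convergence. Given the first copy, the summands with $j\ge2$ are independent, identically distributed and bounded by $C|k^j_t|$. The law of large numbers in $L^2$ and \eqref{inversion} now give $u^{N,1}\to u^1$ in $L^2(dt\otimes P)$. By Lemma \ref{lem:Follmer},
$$
\tfrac1NH(\tilde P^N|P^N)\le H(\nu_0|\pi)+\frac12E\int_0^T|u^{N,1}_t|^2dt,
$$
and the right hand side tends to $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound we may assume that $M=\liminf_N-\frac1N\log P^N(Q^N\in F)$ is finite. Along a sequence realising it, take $\tilde P^N=P^N(\,\cdot\,|\,Q^N\in F)$, whose entropy with respect to $P^N$ is $-\log P^N(Q^N\in F)$. The limit $Q$ of Lemma \ref{lem:compact} lies in $F$ almost surely, so $\inf_FI_\bZ\le Ec\le M$.

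For the lower bound take a controlled solution of finite cost $c$ with $\cL(X)\in O$. The laws of Lemma \ref{lem:recovery} satisfy $\tilde P^N(Q^N\in O)\to1$, and \eqref{ent1} gives $\liminf_N\frac1N\log P^N(Q^N\in O)\ge-c$. This proves (i).

Next suppose that $\bZ^k\to\bZ$ and $\limsup_kI_{\bZ^k}(Q_k)\le M<\infty$. Apply Lemma \ref{lem:recovery} with each fixed driver $\bZ^k$. We find $N_k\uparrow\infty$ and laws $\tilde P^{N_k}$ such that $\limsup_k\frac1{N_k}H(\tilde P^{N_k}|P^{N_k}_{\bZ^k})\le M$ and $\dd(Q^{N_k},Q_k)\to0$ in probability. By Lemma \ref{lem:compact}, a subsequence of the deterministic $Q_k$ converges in law. Its limit $Q$ is thus deterministic, and $I_\bZ(Q)\le M$. This proves the $\Gamma$-liminf inequality and, with $\bZ^k=\bZ$, the compactness of sublevel sets.

Finally let $\cB$ be a closed ball of positive radius centred at $Q$. The upper bound for the fixed driver $\bZ^k$ gives $N_k\uparrow\infty$ with
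$$
\tfrac1{N_k}\log P^{N_k}_{\bZ^k}(Q^{N_k}\in\cB)\le-\big(k\wedge\inf_{\cB}I_{\bZ^k}\big)+\tfrac1k.
$$
The lower bound along $(N_k,\bZ^k)$ then yields
\begin{equation}\label{limsup}
\limsup_k\inf_{\cB}I_{\bZ^k}\le I_\bZ(Q),
\end{equation}
which is the $\Gamma$-limsup inequality.
\end{proof}

\begin{corollary}\label{cor:main}
Under $P^N_\bZ$, the flows $\mu^N$ satisfy the large deviation principle in $C([0,T];\cP(\R^d))$ with good rate function $J_\bZ$. For the system \eqref{particles}, almost surely, the conditional laws of $Q^N$ and $\mu^N$ given $B$ satisfy the large deviation principles with good rate functions $I_\bB$ and $J_\bB$.
\end{corollary}

\begin{proof}
The map from $Q$ to its flow of marginals is continuous, so the first claim follows from the contraction principle and Proposition \ref{prop:rate}. Both principles hold for every element of $\Cg$, and Lemma \ref{lem:random} gives the second claim.
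\end{proof}

\subsection{Averaging over the common noise}

Define
$$
\bar I(Q)=\lim_{\epsilon\downarrow0}\bar I_\epsilon(Q),\qquad
\bar I_\epsilon(Q)=\inf\{I_\bZ(Q'):Z\text{ Lipschitz},\ \dd(Q,Q')<\epsilon\}.
$$
This function is lower semicontinuous, and its definition involves only classical equations. Its sublevel sets need not be compact: for $b=0$ and $\sigma=\beta=\mathrm{Id}$ it vanishes at the law of $X_0+W+Z$ for every Lipschitz $Z$ with $Z_0=0$.

\begin{theorem}\label{thm:annealed}
Let Assumptions \ref{asm} hold with $\sigma$ and $\beta$ independent of the measure. Then the unconditional laws of $Q^N$ for the system \eqref{particles} satisfy the weak large deviation principle with rate function $\bar I$. That is, the lower bound holds for open sets and the upper bound for compact sets.
\end{theorem}

\begin{proof}
Take $\alpha\in(\frac13,\frac12)$. By Lemma \ref{lem:random}, the law of the system is $EP^N_\bB$.

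Let $O$ be open, $Q\in O$, $Z$ Lipschitz with $I_\bZ(Q)<\infty$, and $\eta>0$. There are a neighbourhood of $\bZ$ and an integer $N_0$ such that $P^N_{\bZ'}(Q^N\in O)\ge e^{-N(I_\bZ(Q)+\eta)}$ for all $\bZ'$ in this neighbourhood and all $N\ge N_0$. Otherwise we could find a sequence contradicting Theorem \ref{thm:main}(i). The neighbourhood contains $\bB$ with positive probability, and the lower bound follows.

For the upper bound, note that now $\delta\chi=0$, so $G$ and $K$ vanish. Hence \eqref{frozenY} defines $P^\mu_\bZ$ for every continuous $\mu$, and Lemma \ref{lem:Follmer} gives $I_\bZ(Q')=H(Q'|P^{\mu'}_\bZ)$ for every $Q'$ with marginals $\mu'$. Fix $Q$ with marginals $\mu$, the closed ball $\cB$ of radius $\epsilon$ around it, and conjugate exponents $p,p'>1$. For $Q'\in\cB$, changing $\mu$ to $\mu'$ in the equation amounts to adding the control
$$
\vartheta_t=\sigma(X_t)^{-1}\big(b(X_t,\mu'_t)-b(X_t,\mu_t)\big),\qquad|\vartheta_t|\le C\epsilon.
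$$
Here and below $C$ does not depend on $\bZ$. Since $|u-\vartheta|^2\le p|u|^2+p'|\vartheta|^2$, Lemma \ref{lem:Follmer} gives
$$
I_\bZ(Q')\le pH(Q'|P^\mu_\bZ)+Cp'\epsilon^2.
$$
Likewise, the density of $P^N_\bZ$ with respect to $(P^\mu_\bZ)^{\otimes N}$ is the stochastic exponential of $\sum_i\int\vartheta^i\cdot dW^i$, with $\mu'=\mu^N$. On the event $\{Q^N\in\cB\}$ it is unchanged if we truncate each $\vartheta^i$ at $C\epsilon$. By H\"older's inequality and \eqref{ent3},
$$
P^N_\bZ(Q^N\in\cB)\le e^{Cp'\epsilon^2N}\big[(P^\mu_\bZ)^{\otimes N}(Q^N\in\cB)\big]^{1/p}
\le\exp\Big(Cp'\epsilon^2N-\frac N{p^2}\inf_{\cB}I_\bZ\Big).
$$
Approximating $\bZ$ by Lipschitz paths and using \eqref{limsup} at each point of $\cB$, we have $\inf_{\cB}I_\bZ\ge\bar I_{2\epsilon}(Q)$ for every $\bZ\in\Cg$. We put $\bZ=\bB$ and take expectations. Letting $N\to\infty$, then $\epsilon\downarrow0$ and then $p\downarrow1$ gives
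$$
\lim_{\epsilon\downarrow0}\limsup_N\tfrac1N\log P(\dd(Q^N,Q)\le\epsilon)\le-\bar I(Q).
$$
A finite covering gives the upper bound for compact sets.
\end{proof}

\appendix

\section{Appendix}

\subsection{A degenerate example}

Definition \ref{def:controlled} does not involve $\sigma^{-1}$, so one may ask whether Theorem \ref{thm:main} holds without ellipticity. It does not, even for $\beta=0$.

\begin{proposition}\label{prop:example}
Let $d=1$, $\pi=\delta_0$, $\beta=0$, $\sigma(x)=\tanh x$ and $b(x,\mu)=\mu(\tanh)$. Then all particles stay at $0$, but there is a controlled solution of finite cost whose state is not identically zero. The lower bound of Theorem \ref{thm:main} therefore fails. So does uniqueness for the controlled equation, since $X=0$ is a solution for every control.
\end{proposition}

\begin{proof}
The first claim follows from uniqueness for \eqref{particles}. Let the control $u$ be constant in time and $\mathcal F_0$-measurable, with $P(u>r)=r^{-3}$ for $r\ge1$. Its cost is finite. For measurable $f:[0,T]\to[0,1]$ solve
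$$
dX_t=(f_t+u\tanh X_t)dt+\tanh X_t\,dW_t,\qquad X_0=0,
$$
and put $(\mathcal Tf)_t=E\tanh X_t$. We look for a nonzero fixed point of $\mathcal T$. With $\kappa=\tanh X/X\in(0,1]$ and $M=\int\kappa\,dW$ we have
$$
X_t=\int_0^tf_s\frac{\mathcal E_t}{\mathcal E_s}ds\ge0,\qquad\mathcal E_t=\exp\Big(M_t+\int_0^t(u\kappa_r-\tfrac12\kappa_r^2)dr\Big).
$$
Conditionally on $u$ the equation has Lipschitz coefficients. By the comparison theorem and stability, $\mathcal T$ preserves order and is continuous under pointwise convergence.

Let $f_t=t^41_{t\le t_0}$ with $t_0\le\frac12$ small, and fix $0<t\le t_0$. By Doob's inequality the event $\{u\ge t^{-5/4},\ \sup_{s\le t}|M_s|\le1\}$ has probability at least $\frac12t^{15/4}$. On this event $\mathcal E_t/\mathcal E_s\ge e^{-3}$ for all $s\le t$. If moreover $X\le1$ on $[0,t]$, then $\kappa\ge\frac34$ there, and
$$
X_t\ge e^{-3}\exp\big(\tfrac38t^{-1/4}\big)\int_0^{t/2}s^4ds>1
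$$
for $t_0$ small, a contradiction. So $X$ reaches $1$ before time $t$, and then $X_t\ge e^{-3}$. It follows that $(\mathcal Tf)_t\ge\frac12\tanh(e^{-3})t^{15/4}\ge t^4$ for $t_0$ small. Hence $\mathcal Tf\ge f$, and the iterates $\mathcal T^nf$ increase to a nonzero fixed point.
\end{proof}

\end{document}
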